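\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\acl}{\operatorname{acl}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\rra}{\rightrightarrows}
\newcommand{\down}{\mathord{\downarrow}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{claim}[thm]{Claim}

\begin{document}

\title{Cell decomposition without uniform structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A definable topology on a structure $\mathfrak{M}$ is \emph{t-minimal} if a definable subset of $M$ has non-empty interior exactly when it is infinite. Cell decomposition is known when the topology comes from a definable separated uniform structure, and it fails in general.

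We determine exactly when it holds, in a setting that includes all Hausdorff and all uniform topologies: it holds in every dimension if and only if definable correspondences of two variables are generically continuous. One variable is not enough. If algebraic closure has the exchange property, or if $\mathfrak{M}$ expands a group, then cell decomposition always holds for a canonical t-minimal topology. In the final section we construct a dp-minimal, t-minimal theory in which it fails for every t-minimal topology.
\end{abstract}

\maketitle

\section{Introduction}

In o-minimal and P-minimal structures, a condition on definable subsets of the line forces definable sets of every dimension to split into finitely many cells. Dolich and Goodrick \cite{DG} isolated a very weak condition of this kind. They call a theory \emph{visceral} if its models carry a definable uniform structure in which balls are infinite and infinite definable subsets of the line have interior. They proved cell decomposition for visceral theories with definable finite choice \cite[Theorem 3.23]{DG}. Johnson \cite{J1} removed the choice hypothesis for Hausdorff topologies, using cells which are graphs of finite-valued functions.

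If we keep the topology and forget the uniform structure, we arrive at the \emph{t-minimal} theories of Mathews \cite{Ma}. Here cell decomposition can fail: as Johnson points out, $x\mapsto -x$ is nowhere continuous on a real closed field with the Sorgenfrey topology. This leaves two questions. Which t-minimal topologies have cell decomposition? And can a failure always be repaired, as in that example, by choosing a better topology? We prove the following.

\begin{enumerate}
\item Cell decomposition holds in all dimensions if and only if definable correspondences of two variables are generically continuous (Theorem~\ref{main}). The number two is optimal (Proposition~\ref{sharp}). For Hausdorff topologies the cells can be chosen to satisfy the frontier condition (Theorem~\ref{strat}).

\item Every t-minimal theory with the exchange property has cell decomposition for a canonical coarser topology (Theorem~\ref{exchange}). Every t-minimal expansion of a group is visceral, and so has cell decomposition for a canonical group topology (Proposition~\ref{group}).

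\item There is a dp-minimal, t-minimal theory in which no definable t-minimal topology has cell decomposition, even for subsets of the plane (Theorem~\ref{counter}).
\end{enumerate}

\subsection{Summary of results}

Visceral topologies need not be Hausdorff, while recent work on t-minimality assumes that the topology is. To cover both cases we work with \emph{preregular} topologies, in which any two topologically distinguishable points have disjoint neighborhoods. Section 2 proves the facts about generic points that we need in this setting.

Section 3 contains the positive results. The proof of the main theorem turns on \emph{triangles}: triples in which any two elements are generic and the third is algebraic over them. Continuity in two variables forces each vertex of a triangle to have arbitrarily small neighborhoods over whose parameters it stays generic (Proposition~\ref{triangles}). Now consider a definable function of any number of variables near a generic point. Either it depends on at most one variable, or its value is a vertex of a triangle. In the second case the neighborhoods just mentioned do the work of a uniform structure (Proposition~\ref{allvariables}).

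Section 4 contains three examples. Two of them were mentioned above. The third has cell decomposition, although no choice of topology makes it satisfy the sufficient conditions of \cite{DG,J1,CH} (Proposition~\ref{puretree}). We do not give a characterization of the theories that admit \emph{some} topology with cell decomposition.

\subsection{Comparison with earlier work}

Simon and Walsberg \cite{SW} decomposed definable sets into graphs of continuous correspondences in the dp-minimal visceral case. Theorem~\ref{counter} shows that their uniform structure cannot be dispensed with, even if one may change the topology. Johnson \cite{J1} extended their decomposition to all Hausdorff visceral theories. He also developed a dimension theory for all Hausdorff t-minimal theories, so we do not discuss dimension here.

Castle and Hasson \cite{CH} proved generic continuity under the \emph{independent neighborhood property}. This holds in dense weakly o-minimal and C-minimal theories and, by Johnson's appendix to their paper, in Hausdorff visceral theories. Johnson \cite[Section 4]{J2} calls a t-minimal theory \emph{nice} when correspondences in any number of variables are generically continuous, and observes that the results of \cite{J1} extend to nice theories. Thus the implication $(5)\Rightarrow(1)$ of Theorem~\ref{main} is his in the Hausdorff case, and Corollary~\ref{inp} is then close to the results of \cite{CH}. Our contribution to Theorem~\ref{main} is $(3)\Rightarrow(4)\Rightarrow(5)$, which characterizes niceness.

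The idea of repairing a t-minimal topology comes from \cite{J2}, where a canonical topology is constructed on every definable abelian group and every infinite definable field. In particular, t-minimal expansions of abelian groups are known to be visceral. Proposition~\ref{group} removes commutativity when the group is the whole universe, and Theorem~\ref{exchange} requires no algebraic structure at all.

\section{T-minimal Topologies}

We work in a monster model $\mathfrak{M}$, with universe $M$, of a complete one-sorted theory $T$. The letters $A$ and $B$ denote small subsets of $M$, and ``definable'' allows parameters.

\begin{definition}
A topology on $M$ is \emph{definable} if some definable family $\{O_t : t\in M^k\}$ is a basis of open sets for it. Such a topology is \emph{t-minimal} if a definable subset of $M$ has non-empty interior if and only if it is infinite.

We write $x\sim y$ if $x$ and $y$ have the same neighborhoods. The topology is \emph{preregular} if any $x\not\sim y$ have disjoint neighborhoods.
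\end{definition}

Hausdorff topologies and uniform topologies are preregular. The topology of a visceral theory is definable, with the interiors of balls as a basis, and it is t-minimal.

\textbf{Throughout Sections 2 and 3, we fix a preregular t-minimal topology $\tau$ on $M$, and we name the parameters that define its basis.} Each $M^n$ has the product topology. A \emph{box} is a product of basic open sets. We use the following facts without comment.

\begin{itemize}
\item An $A$-definable set $X\subseteq M$ is a neighborhood of each of its points outside $\acl(A)$. Indeed, $X\setminus\inte(X)$ has empty interior, so it is finite.
\item By saturation, the intersection of a small family of neighborhoods of a point is a neighborhood of that point.
\item Open sets are unions of $\sim$-classes. The classes are finite, since a class with one point removed is definable and has empty interior.
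\end{itemize}

\begin{definition}
A tuple $a=(a_1,\dots,a_n)$ is \emph{generic over $A$} if $a_i\notin\acl(Aa_{\neq i})$ for every $i$, where $a_{\neq i}$ denotes the other coordinates. We write $\loc(a/A)$ for the set of realizations of $\tp(a/A)$. A \emph{grid over $A$} is a product $S_1\times\dots\times S_n$ of small subsets of $M$ with $|T|+|A|<|S_1|<\dots<|S_n|$.
\end{definition}

The next Lemma is Kuratowski's free set argument. Grids of this shape also appear in \cite[Lemma 3.16]{DG}.

\begin{lem}\label{grid}
If $G$ is a grid over $A$ and $e$ is a finite tuple, then $G$ contains a point generic over $Ae$. In particular, every non-empty open set contains a point generic over $A$.
\end{lem}

\begin{proof}
Choose $g_n,\dots,g_1$, in this order, with
\[g_i\in S_i\setminus\acl(Ae\,S_1\dots S_{i-1}\,g_{i+1}\dots g_n).\]
For the last statement, note that a non-empty box contains a grid over $A$.
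\end{proof}

For Hausdorff topologies, the substance of the next three Lemmas is in \cite[Section 2]{J1}. We give short proofs which use no separation axiom.

\begin{lem}\label{open}
Let $a\in M^n$ be generic over $A$ and let $b$ be a finite tuple from $A$.
\begin{enumerate}
\item The set $\loc(a/A)$ is open.
\item Every neighborhood $W$ of $b$ contains a box $V\ni b$, defined over a tuple $t$, such that $a$ is generic over $At$.
\item If $Y$ is $A$-definable and the fiber $Y_a$ is a neighborhood of $b$, then $Y$ is a neighborhood of $(a,b)$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $n$. Part (1) is trivial for $n=0$, so assume (1) for $n$.

For (2), we may assume that $W$ is a box. Take a grid $G\subseteq\loc(a/A)$ over $A$, and for each $g\in G$ an automorphism $\alpha_g$ over $A$ with $\alpha_g(a)=g$. Choose a box $V$ with $b\in V\subseteq\bigcap_g\alpha_g(W)$. Some $g\in G$ is generic over $A$ and the parameters of $V$, and then $\alpha_g^{-1}(V)$ is as required.

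For (3), apply (2) with $W=Y_a$. Then $\loc(a/At)\times V$ is an open subset of $Y$ containing $(a,b)$.

Finally, let $(a,c)\in M^{n+1}$ be generic over $A$, and let $Y$ be an $A$-definable set containing it. Then $Y_a$ is a neighborhood of $c$, so $Y$ is a neighborhood of $(a,c)$ by (3) over $Ac$. Intersecting all such $Y$ gives (1) for $n+1$.
\end{proof}

\begin{lem}\label{separate}
Let $Y\subseteq M^n$ be definable and non-empty. If $Y$ meets each line parallel to a coordinate axis in an open subset of that line, then $Y$ has non-empty interior.
\end{lem}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. Let $Y$ be $A$-definable, and choose $b\in M$ such that $\{x:(x,b)\in Y\}$ is non-empty. This set has interior by induction, so it contains a point $a$ generic over $Ab$. Now apply Lemma~\ref{open}(3).
\end{proof}

\begin{lem}\label{swap}
Let $a$ be generic over $A$, let $c\in\acl(Aa)$ be a single element, and suppose that $a_i\in\acl(Aa_{\neq i}c)$. Then $(a_{\neq i},c)$ is generic over $A$.
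\end{lem}

\begin{proof}
Certainly $c\notin\acl(Aa_{\neq i})$. Suppose that $a_j\in\acl(Bc)$, where $j\neq i$ and $B=A\cup\{a_l:l\neq i,j\}$. Then $a_i\in\acl(Bc)$ as well. Since $(a_i,a_j)$ is generic over $B$, it follows that $c$ lies in neither $\acl(Ba_i)$ nor $\acl(Ba_j)$.

Let $E(c)$ be the finite set of all conjugates of $a_i$ and of $a_j$ over $Bc$. For $c'\equiv_B c$, let $E(c')$ be its image under any automorphism over $B$ taking $c$ to $c'$. Each $e\in E(c)$ satisfies $c\notin\acl(Be)$, so $\bigcap_{e\in E(c)}\loc(c/Be)$ is a neighborhood of $c$ and is therefore infinite. For $c'$ in this set we have $E(c')\supseteq E(c)$, and hence $E(c')=E(c)$. So $c$ has an infinite orbit under the automorphisms over $B$ that preserve $E(c)$. Those which fix $E(c)$ pointwise form a subgroup of finite index. This contradicts $c\in\acl(Ba_ia_j)$.
\end{proof}

\begin{lem}\label{near}
If $b\in M\setminus\acl(B)$, then every neighborhood $U$ of $b$ contains a point $b'$ such that $b\notin\acl(Bb')$.
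\end{lem}

\begin{proof}
We may assume that $U$ is basic. For $j<(|T|+|B|)^+$ we choose conjugates $(b_j,U_j)$ of $(b,U)$ over $B$, with the $b_j$ distinct and $b_j\in U_i$ for all $i<j$. This is possible because $\loc(b/B)\cap\bigcap_{i<j}U_i$ is non-empty by compactness and is open, so it contains a new point. By compactness again, there is a point $b'$ in all the $U_i$. Some $b_i$ lies outside $\acl(Bb')$. Apply an automorphism over $B$ taking $(b_i,U_i)$ to $(b,U)$.
\end{proof}

\section{Cell Decomposition in T-minimal Theories}

We use the correspondences and cells of \cite{SW} and \cite{J1}.

\begin{definition}
A \emph{correspondence} $f:X\rra M^l$ assigns to each $x\in X$ a subset $f(x)$ of $M^l$ of a fixed finite size $m\geq 1$. It is \emph{definable} if its graph is. It is \emph{continuous at $a$} if, given neighborhoods $W_1,\dots,W_m$ of the $m$ points of $f(a)$, for every $x\in X$ near $a$ we can enumerate $f(x)$ as $y_1,\dots,y_m$ with $y_j\in W_j$.
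\end{definition}

\begin{definition}
A \emph{cell} is a definable set $C\subseteq M^n$ together with a coordinate projection $\pi:M^n\to M^k$ such that $\pi(C)$ is non-empty and open, and $C$ is the graph of a continuous correspondence $\pi(C)\rra M^{n-k}$, up to the order of the coordinates. A correspondence $f:C\rra M^l$ is \emph{continuous along $C$} if its graph is a cell for the projection $(x,y)\mapsto\pi(x)$.
\end{definition}

Here $M^0$ is a point. The cells on which $\pi$ is injective are exactly the cells of \cite{DG} and \cite{Ma}. If $\pi$ is injective on $C$, or if the topology is Hausdorff, then continuity along $C$ is just continuity on $C$.

We consider the following statements, each required to hold for all $A$.

\begin{itemize}
\item[$(I)_n$] Every $A$-definable $X\subseteq M^n$ is a disjoint union of finitely many $A$-definable cells.
\item[$(II)_n$] Given also an $A$-definable correspondence $f:X\rra M^l$, there is such a partition with $f$ continuous along each cell.
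\item[$(C)_n$] Every $A$-definable correspondence $f:X\rra M$ with $X\subseteq M^n$ is continuous at each point of $X$ that is generic over $A$.
\end{itemize}

By Lemmas~\ref{grid} and \ref{open}(1), $(C)_n$ says precisely that every definable correspondence from a non-empty open subset of $M^n$ to $M$ has at least one point of continuity.

\begin{remark}\label{through}
Suppose that $a$ is generic over $A$ and $c$ is a finite tuple from $\acl(Aa)$. Then any $A$-definable set containing $(a,c)$ contains the graph of an $A$-definable correspondence $f$ with $c\in f(a)$. The domain of $f$ is automatically a neighborhood of $a$.
\end{remark}

\begin{definition}
A \emph{triangle over $A$} is a triple $(a,b,c)\in M^3$ such that $(a,b)$ is generic over $A$ and each of the three elements is algebraic over $A$ and the other two.

An element $c\notin\acl(A)$ \emph{has independent neighborhoods over $A$} if every neighborhood of $c$ contains a set $D\ni c$ that is definable over a tuple $t$ with $c\notin\acl(At)$.
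\end{definition}

By Lemma~\ref{swap}, any two vertices of a triangle form a generic pair. The second notion is the one-variable, pointwise form of the property studied in \cite{CH}. Note that if it holds over $A$, then it holds over every subset of $A$.

\begin{thm}\label{main}
The following are equivalent.
\begin{enumerate}
\item $(I)_n$ and $(II)_n$ hold for every $n$.
\item $(II)_2$ holds.
\item $(C)_2$ holds.
\item $(C)_1$ holds, and whenever $(a,b,c)$ is a triangle over a set $A$, the element $c$ has independent neighborhoods over $A$.
\item $(C)_n$ holds for every $n$.
\end{enumerate}
\end{thm}

When these conditions hold we say that the topology \emph{has cell decomposition}. Before proving the Theorem, we show that correspondences can be split locally. Call $f$ \emph{thin} if each $f(x)$ lies in a single $\sim$-class. In the Hausdorff case this means that $f$ is a function. A thin $f$ is continuous at $a$ if and only if every open set that meets $f(a)$ also meets $f(x)$, and hence contains it, for all $x$ near $a$.

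\begin{lem}\label{split}
Assume $(C)_1$.
\begin{enumerate}
\item If $U\subseteq M^n$ is non-empty and open and $f:U\rra M^l$ is definable, then on some non-empty box in $U$, $f$ is a disjoint union of finitely many thin definable correspondences.
\item If $(C)_n$ holds for thin correspondences, then it holds for all correspondences, and even for those with values in any $M^l$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The size of a definable family of finite sets is constant near a generic point. So whenever we need such a size to be constant, we can arrange this by shrinking the domain.

First let $l=1$. Let $f$ be $A$-definable and let $a\in U$ be generic over $A$. Say $f(a)$ meets exactly $r$ classes, and choose disjoint basic open sets $W_1,\dots,W_r$ around them. Take a box $V$ with $a\in V\subseteq\loc(a/A)$. At each $x\in V$, the set $f(x)$ meets exactly $r$ classes, and $f$ is continuous in each variable separately by $(C)_1$. Thus Lemma~\ref{separate} applies to
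\[Y=\{x\in V: f(x)\cap W_j\neq\emptyset\text{ for all }j\},\]
and $Y$ has interior. For $x\in Y$ the sets $f(x)\cap W_j$ partition $f(x)$, and each lies in one class.

For general $l$, apply this successively to the $l$ coordinate projections of $f$. Then partition $f(x)$ according to the pieces in which the coordinates of a point lie.

(2) Let $f$ be $A$-definable and let $a$ be a point of its domain generic over $A$. Split $f$ into thin pieces on a box contained in $\loc(a/A)$, and let $a'$ be a point of this box generic over all the parameters used. Each coordinate of each piece is continuous at $a'$. As the pieces are thin, they are continuous at $a'$, and so is $f$. Since $a'\equiv_A a$, $f$ is continuous at $a$.
\end{proof}

\begin{prop}\label{triangles}
Assume $(C)_1$ and $(C)_2$. If $(a,b,c)$ is a triangle over $A$, then $c$ has independent neighborhoods over $A$.
\end{prop}

\begin{proof}
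Take an $A$-definable correspondence $f$ with $c\in f(a,b)$. Split it into thin pieces on a box contained in $\loc(ab/A)$, using parameters $B\supseteq A$. Choose a point of this box generic over $B$, and move it to $(a,b)$ by an automorphism over $A$. In this way we may assume that $(a,b)$ is generic over $B$, so that $(a,b,c)$ is a triangle over $B$, and that $c\in g(a,b)$ for a thin $B$-definable correspondence $g$.

Let $W$ be an open neighborhood of $c$. By $(C)_2$ there is a box $U_1\times U_2$ around $(a,b)$ on which $g$ is defined and has all its values contained in $W$. By Lemma~\ref{open}(2), we may assume that $U_1$ is defined over a tuple $t$ with $b\notin\acl(Bat)$.

Next, $b\notin\acl(Bc)$ and $a\in\acl(Bcb)$. By Remark~\ref{through} there is a $Bc$-definable correspondence $h$ such that $a\in h(b)$, and $c\in g(x,y)$ whenever $x\in h(y)$. It is continuous at $b$ by $(C)_1$. So after shrinking $U_2$, we may assume that for every $y\in U_2$ there is $x\in U_1$ with $c\in g(x,y)$.

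By Lemma~\ref{near}, choose $b'\in U_2$ with $b\notin\acl(Batb')$, and put
\[D=\bigcup_{x\in U_1}g(x,b').\]
Then $c\in D\subseteq W$, and $D$ is definable over $Btb'$. Finally $c\notin\acl(Btb')$, since otherwise $b\in\acl(Bac)\subseteq\acl(Batb')$.
\end{proof}

\begin{prop}\label{allvariables}
Condition (4) of Theorem~\ref{main} implies $(C)_n$ for all $n$.
\end{prop}

\begin{proof}
By Lemma~\ref{split} it is enough to consider a thin $A$-definable $f:X\rra M$. Let $a\in X$ be generic over $A$, let $c\in f(a)$, and let $W$ be a basic neighborhood of $c$. We must show that $f(x)$ meets $W$ for all $x$ near $a$. Call an index $i$ \emph{essential} if $a_i\in\acl(Aa_{\neq i}c)$.

\medskip

\emph{Case 1: at most one index is essential.} Reorder the coordinates so that no $i>1$ is essential, and write $a=(a_1,b)$. Then $b$ is generic over $Aa_1c$. Consider the $Ab$-definable set
\[Y=\{(x,y): f(x,y)\text{ and }f(x,b)\text{ are defined and lie in the same class}\}.\]
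The fiber $Y_{a_1}$ contains the open set $\loc(b/Aa_1c)$. Hence $Y$ is a neighborhood of $a$, by Lemma~\ref{open}(3). By $(C)_1$, $f(x,b)$ meets $W$ for $x$ near $a_1$. So $f(x,y)$ meets $W$ for $(x,y)$ near $a$.

\medskip

\emph{Case 2: at least two indices are essential}, say $n-1$ and $n$. Put $b=(a_1,\dots,a_{n-1})$. By Lemma~\ref{swap}, $(b,c)$ is generic over $A$. Fix a box $U\times V\subseteq\loc(bc/A)$ around $(b,c)$, with $V\subseteq M$.

\begin{claim}
If $B\supseteq A$ and $c\notin\acl(B)$, then $c$ has independent neighborhoods over $B$.
\end{claim}

The open set $U\times(V\cap\loc(c/B))$ contains a point generic over $B$. Moving its last coordinate to $c$ by an automorphism over $B$, we get $b^*\equiv_{Ac}b$ with $(b^*,c)$ generic over $B$. Extend $b^*$ to a tuple $a^*\equiv_{Ac}a$. By Lemma~\ref{swap}, $a^*$ is generic over $B$. Therefore $(a^*_{n-1},a^*_n,c)$ is a triangle over $Ba^*_1\dots a^*_{n-2}$, and the Claim follows from (4).

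Now take a grid over $A$ inside $U$, and a point of $V$ that is not algebraic over $A$ and the coordinates of the grid. Move this point to $c$ by an automorphism over $A$. We obtain a grid $G\subseteq\loc(b/Ac)$ such that $c\notin\acl(B)$, where $B$ consists of $A$ and the coordinates of all points of $G$.

For $g\in G$, let $\alpha_g$ be an automorphism over $Ac$ with $\alpha_g(b)=g$. By the Claim there is a set $D$, definable over a tuple $t$ with $c\notin\acl(Bt)$, such that
\[c\in D\subseteq\bigcap_{g\in G}\alpha_g(W).\]
By Lemma~\ref{grid}, some $g\in G$ is generic over $Act$. As $c\notin\acl(Agt)$, the tuple $(g,c)$ is generic over $At$. Put $D'=\alpha_g^{-1}(D)$ and $t'=\alpha_g^{-1}(t)$. Then $c\in D'\subseteq W$ and $(b,c)$ is generic over $At'$. By Lemma~\ref{swap}, $a$ is generic over $At'$. So the $At'$-definable set $\{x\in X:f(x)\cap D'\neq\emptyset\}$ is a neighborhood of $a$.
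\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The implication $(1)\Rightarrow(2)$ is trivial. For $(2)\Rightarrow(3)$, note that if an $A$-definable cell contains a point generic over $A$, then its projection is the identity and the cell is open. Adding a dummy variable shows that $(C)_2$ implies $(C)_1$. So the last two Propositions give $(3)\Rightarrow(4)\Rightarrow(5)$.

Assume (5). We prove $(II)_n$, of which $(I)_n$ is the case $l=0$. Let $f:X\rra M^l$ be $A$-definable. We show by induction on $k$ that the required partition exists whenever some coordinate projection $\pi:M^n\to M^k$ is finite-to-one on $X$. The case $k=n$ is then the result.

By compactness the fibers of $\pi$ on $X$ have bounded size. After partitioning $\pi(X)$ we may assume that this size is constant. Then $X$ and the graph of $f$ are graphs of two correspondences on $\pi(X)$. Let $U$ be the interior of the set of points at which both are continuous. Then $X\cap\pi^{-1}(U)$ is either empty or an $A$-definable cell along which $f$ is continuous.

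By (5) and Lemmas~\ref{split}(2) and \ref{open}(1), no point of $Y=\pi(X)\setminus U$ is generic over $A$. If $k=0$, this means that $Y$ is empty. Otherwise each point of $Y$ has a coordinate that is algebraic over $A$ and the other coordinates. By compactness, $Y$ can be partitioned into finitely many $A$-definable sets, each with a finite-to-one coordinate projection to $M^{k-1}$. The induction hypothesis applies to their preimages in $X$.
\end{proof}

\begin{cor}\label{inp}
Suppose that for every $A$, each element of $M\setminus\acl(A)$ has independent neighborhoods over $A$. Then the topology has cell decomposition. This applies to every visceral theory, Hausdorff or not.
\end{cor}

\begin{proof}
We need only check $(C)_1$. Let $f$ be $A$-definable, let $a\notin\acl(A)$, and let $W_1,\dots,W_m$ be neighborhoods of the points $c_1,\dots,c_m$ of $f(a)$. Starting from $B=A$, we successively choose definable sets $D_j$ with $c_j\in D_j\subseteq W_j$ and add their parameters to $B$, keeping $a\notin\acl(B)$. If $a\notin\acl(Bc_j)$, take $D_j=\{c_j\}$. Otherwise $a$ and $c_j$ are interalgebraic over $B$, and the hypothesis provides $D_j$. At the end, the set of $x$ for which $f(x)$ can be enumerated with $y_j\in D_j$ is $B$-definable, so it is a neighborhood of $a$.

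Now suppose that $\tau$ comes from a definable uniform structure, whose basic entourages we may take to be symmetric. Let $c\notin\acl(A)$ and let $E$ be a basic entourage. Take $(|T|+|A|)^+$ conjugates $(c_i,E_i)$ of $(c,E)$ over $A$, with the $c_i$ distinct. By saturation there is a basic entourage $F$, with parameter $t$, such that $F\circ F\subseteq E_i$ for all $i$. Some $c_i$ is not in $\acl(At)$, and after an automorphism we may assume that $(c_i,E_i)=(c,E)$. Lemma~\ref{near} gives a point $c'$ of the ball $F[c]$ with $c\notin\acl(Atc')$. Then $c\in F[c']\subseteq E[c]$.
\end{proof}

\begin{remark}
With definable finite choice, we can begin each step of the induction in the proof of Theorem~\ref{main} by splitting $X$ into pieces on which $\pi$ is injective. All the cells are then graphs of functions, and Corollary~\ref{inp} specializes to \cite[Theorem 3.23]{DG}.
\end{remark}

\subsection{The frontier condition}

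Dolich and Goodrick note that they do not show their cells to be \emph{good} in the sense of \cite{CDL}, meaning that each is relatively open or has empty relative interior in the set being decomposed. This follows from the frontier condition, which we prove next. The usual induction on dimension is not available, since in a visceral theory the frontier of a set may have larger dimension than the set \cite{J1}. We use a counting argument in the spirit of Johnson's frontier rank \cite[Section 4.2]{J1}.

\begin{thm}\label{strat}
Suppose that $\tau$ is Hausdorff and has cell decomposition. Given finitely many $A$-definable subsets of $M^n$, there is a partition of $M^n$ into finitely many $A$-definable cells such that each of the given sets, and the closure of each cell, is a union of cells.
\end{thm}

\begin{proof}
As $\tau$ is Hausdorff, a cell $(C,\pi)$ is closed in the open set $\pi^{-1}(\pi(C))$, and $\pi$ is a local homeomorphism on $C$.

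Let $Z$ be a closed $A$-definable set and $\mathcal{F}$ a finite family of $A$-definable sets. We first find a dense subset $Z'$ of $Z$ that is a finite disjoint union of $A$-definable cells, each open in $Z$ and each contained in or disjoint from every member of $\mathcal{F}$. Partition $Z$ into cells $(C_i,\pi_i)$ compatible with $\mathcal{F}$, and let $C_i'$ be the interior of $C_i$ in $Z$. The set $C_i\setminus C_i'$ is locally closed with empty interior in $Z$, so it is nowhere dense in $Z$. Hence $\bigcup_iC_i'$ is dense in $Z$. For $s\geq1$, let $U_{i,s}$ be the interior of the set of points with exactly $s$ preimages under $\pi_i$ in $C_i'$. The non-empty sets $C_i'\cap\pi_i^{-1}(U_{i,s})$ are cells and are open in $Z$. They cover all points of $C_i'$ whose projection is generic over $A$, and these are dense in $C_i'$. So their union serves as $Z'$.

Now put $Z_0=M^n$ and $Z_{j+1}=Z_j\setminus Z_j'$. At each stage, let $\mathcal{F}$ consist of the given sets and the closures of all cells chosen earlier. The closure of a cell $C$ from stage $j$ lies in $Z_j$, meets $Z_j'$ exactly in $C$, and is compatible with all later cells. So it is enough to show that $Z_N=\emptyset$ for $N=2^n$.

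Suppose that $a_N\in Z_N$. Given $a_{j+1}\in Z_{j+1}\subseteq\overline{Z_j'}$, compactness provides $a_j\in Z_j'$ such that $a_{j+1}$ is in the closure of every $A$-definable set containing $a_j$. It follows that for $i<j$, the point $a_j$ is in the closure of every $A$-definable set containing $a_i$.

For each $j$, take a minimal subtuple of $a_j$ over which, together with $A$, the tuple $a_j$ is algebraic. This subtuple is generic over $A$. For some $i<j$, the two subtuples are given by the same projection $\pi$. By Remark~\ref{through} and generic continuity, $a_i$ lies in an $A$-definable cell $(C,\pi)$ with $C\subseteq Z_i'$. Then $a_j\in\overline{C}$. The point $\pi(a_j)$ is generic over $A$ and $\overline{\pi(C)}\setminus\pi(C)$ has empty interior, so $\pi(a_j)\in\pi(C)$. Therefore $a_j\in C\subseteq Z_i'$, which contradicts $a_j\in Z_{i+1}$.
\end{proof}

\subsection{Changing the topology}

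We now make no continuity assumption on $\tau$, and look for a better topology on the same structure.

\begin{thm}\label{exchange}
Suppose that algebraic closure has the exchange property. Then there is a $\emptyset$-definable preregular t-minimal topology $\sigma\subseteq\tau$ which has cell decomposition. It is Hausdorff if $\tau$ is. Moreover, if $\rho$ is any definable t-minimal topology, then for all but finitely many $a\in M$, every $\sigma$-neighborhood of $a$ is a $\rho$-neighborhood of $a$.
\end{thm}

The last clause determines the neighborhoods of $\sigma$ at all but finitely many points.

\begin{proof}
Write $\rk$ for algebraic rank and $\perp$ for algebraic independence over $\emptyset$. In this proof, the dimension of a definable set is the largest rank of one of its points over its parameters. Since having interior is a definable condition, $T$ eliminates $\exists^\infty$. Together with exchange, this implies that dimension is definable in families \cite[Section 2]{HP}. Recall that the basic $\tau$-open sets are the $O_s$ for $s\in M^k$.

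\begin{claim}\label{free}
If $D\subseteq M$ is definable over $t$ and $a\in D\setminus\acl(t)$, then there is $s\perp at$ with $a\in O_s\subseteq D$.
\end{claim}

Let $t_0,\dots,t_k$ be realizations of $\tp(t/a)$ that are independent over $a$, and let $D_0,\dots,D_k$ be the corresponding conjugates of $D$. As $t\perp a$, the family $a,t_0,\dots,t_k$ is independent. Choose a non-empty $O_s\subseteq\loc(a/t_0\dots t_k)\subseteq\bigcap_iD_i$, and a point of $O_s$ outside $\acl(st_0\dots t_k)$. After an automorphism over $t_0\dots t_k$, this point is $a$. Since $\rk(s)\leq k$, there is $i\leq k$ with $\rk(s/t_{<i})=\rk(s/t_{\leq i})$. As $t_i\perp t_{<i}$, this gives $s\perp t_i$. As $a\perp st_i$, we get $s\perp at_i$. Moving $at_i$ to $at$ proves the Claim.

For a non-empty $\emptyset$-definable $Z\subseteq M^k$, let $\gamma_Z(a,t)$ be the definable condition
\[\dim\{s\in Z: a\in O_s\subseteq O_t\}=\dim Z.\]
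Some $\gamma_Z(a,t)$ holds if and only if there is $s\perp at$ with $a\in O_s\subseteq O_t$. By the Claim and compactness, a finite disjunction $\gamma$ of the $\gamma_Z$ holds whenever $a\in O_t\setminus\acl(t)$. Put
\[N(a)=\{O_t:\gamma(a,t)\}.\]
This is a family of basic $\tau$-neighborhoods of $a$. It has two properties.

\begin{itemize}
\item[(a)] If $D$ is definable over $t$ and $a\in D\setminus\acl(t)$, then $D$ contains a member of $N(a)$.
\item[(b)] If $a\notin\acl(A)$, then each $O_t\in N(a)$ contains some $O_s\ni a$ with $a\notin\acl(As)$.
\end{itemize}
For (a), take the set $O_s$ of Claim~\ref{free}, noting that $a\notin\acl(s)$. For (b), take a witness $s\perp at$ and move it over $at$ so that $s\perp Aat$.

Let $a\notin\acl(\emptyset)$. Then $N(a)$ is non-empty by (a). It is downward directed, by two uses of (b) followed by (a). Also, for each $V\in N(a)$ there is $V'\in N(a)$ such that $V$ contains a member of $N(b)$ for every $b\in V'$. To see this, take $O_s\subseteq V$ as in (b), and apply (a) to $\{b:\gamma(b,s)\}$. These three properties of $a$ are first-order, so they hold outside a finite $\emptyset$-definable set $F$. We will enlarge $F$ twice below, always keeping it finite, $\emptyset$-definable and closed under $\sim$.

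Let $N_F(a)=N(a)$ for $a\notin F$, and let $N_F(a)$ consist of all basic $\tau$-neighborhoods of $a$ for $a\in F$. The three properties now hold for $N_F$ at every point. Only the third needs checking, and only for $a\in F$ and $V=O_t$. The set of $b\in O_t\setminus F$ with $\neg\gamma(b,t)$ is finite and has no point equivalent to $a$ under $\sim$. So we can take for $V'$ a basic neighborhood of $a$ inside $V$ that avoids this set.

Hence the $N_F(a)$ are neighborhood bases for a topology $\sigma_F\subseteq\tau$. It is $\emptyset$-definable, with the $\sigma_F$-interiors of the $O_t$ as a basis. It is t-minimal by (a), and it has independent neighborhoods by (b). It remains to arrange separation.

\begin{claim}
If $a\not\sim b$ and $a,b\notin\acl(\emptyset)$, then $a$ and $b$ have disjoint $\sigma_F$-neighborhoods.
\end{claim}

By (a), it is enough to separate $a$ from $b$ by a definable set over whose parameters neither is algebraic. If $(a,b)$ is generic, take a non-empty box $O_s\times O_u\subseteq\loc(ab/\emptyset)$. Its two factors are disjoint. Move a point of the box that is generic over $s$ to $(a,b)$, and use the image of $O_s$.

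Otherwise $a$ and $b$ are interalgebraic. Take disjoint basic open sets $U\ni a$ and $O_u\ni b$. By exchange there is a subtuple $e$ of $u$ with $b\notin\acl(e)$ and $u\in\acl(eb)$. If $a\not\equiv_e b$ we are done, so assume that $a\equiv_e b$. The intersection of the finitely many conjugates of $O_u$ over $eb$ has the form $V(b)$ for some $e$-definable family $V(x)$. Then $V(a)$ is a $\tau$-neighborhood of $a$, so we can choose $d\in U\cap V(a)$ outside $\acl(ea)$. The set $\{x:d\in V(x)\}$ contains $a$ but not $b$, and $a,b\notin\acl(ed)$ by exchange. This proves the Claim.

Let $I_F$ be the $\emptyset$-definable set of pairs $a\not\sim b$ without disjoint $\sigma_F$-neighborhoods. It shrinks as $F$ grows. By the Claim and compactness, we can enlarge $F$ so that every pair in $I_F$ has a coordinate in $F$. If $b\in F$ and $a\notin\acl(\emptyset)$, then Lemma~\ref{open}(2) gives $O_u\ni b$ with $a\notin O_u$ and $a\notin\acl(u)$. By (a), $O_u$ and its complement are disjoint $\sigma_F$-neighborhoods of $b$ and $a$. So $I_F$ consists of algebraic pairs, and is finite. After adding their coordinates to $F$, it is empty.

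Thus $\sigma=\sigma_F$ is preregular, with the same relation $\sim$ as $\tau$. It has cell decomposition by Corollary~\ref{inp}. Finally, let $\rho$ be a t-minimal topology defined over $A$. If $a\notin\acl(A)$, then (b) shows that every $\sigma$-neighborhood of $a$ is a $\rho$-neighborhood of $a$. The set of exceptions is $A$-definable, so it is finite.
\end{proof}

\begin{prop}\label{group}
Suppose that $\mathfrak{M}$ expands a group, not necessarily abelian. Then the sets $XX^{-1}$, for infinite definable $X\subseteq M$, form a neighborhood basis at the identity for a definable t-minimal group topology. Hence $T$ is visceral, and this topology has cell decomposition.
\end{prop}

\begin{proof}
Let $X,Y\subseteq M$ be infinite and $A$-definable, and let $(x,y)\in X\times Y$ be generic over $A$. By Lemma~\ref{swap}, replacing either coordinate by $xy$, $xy^{-1}$ or $y^{-1}x$ gives another generic pair. This has two consequences. First, $X\cap gY$ and $X\cap Yh$ are infinite for $g=xy^{-1}$ and $h=y^{-1}x$. Second, each of the sets $\{(u,v):uv\in X\}$ and $\{(u,v):uv^{-1}\in X\}$ contains a non-empty box.

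Let $\mathcal{N}$ be the family of all the sets $XX^{-1}$. Its members are infinite and symmetric, and it is closed under conjugation. It is downward directed, because $ZZ^{-1}\subseteq XX^{-1}\cap YY^{-1}$ for $Z=X\cap Yh$.

Every infinite definable $X$ contains a set $Vg$ with $V\in\mathcal{N}$. Indeed, take infinite definable $U_1,U_2$ with $U_1U_2^{-1}\subseteq X$, and $g$ such that $Z=U_1\cap gU_2$ is infinite. Then $ZZ^{-1}g\subseteq X$.

Now take infinite definable $U_1,U_2$ with $U_1U_2\subseteq X$, and choose $V_ig_i\subseteq U_i$ as above. If $V\in\mathcal{N}$ is contained in $V_1\cap g_1V_2g_1^{-1}$, then $VVg_1g_2\subseteq X$, and so $VV\subseteq XX^{-1}$.

Thus $\mathcal{N}$ defines a t-minimal group topology. It suffices to let $X$ range over the non-empty $O_t$, so the entourages $\{(u,v):vu^{-1}\in XX^{-1}\}$ give a definable uniform structure. Corollary~\ref{inp} now applies.
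\end{proof}

\section{Examples of T-minimal and Dp-minimal Theories}

Our first example shows that two variables are needed in Theorem~\ref{main}.

\begin{prop}\label{sharp}
There is a theory with the exchange property and a Hausdorff t-minimal topology that satisfies $(C)_1$, $(II)_1$ and $(I)_2$, but neither $(C)_2$ nor $(I)_3$.
\end{prop}

\begin{proof}
Let $V$ be the vector space over $\mathbb{F}_2$ with basis $\{e_q:q\in\Q\}$. Let $v(x)$ be the least element of the support of $x$, with $v(0)=\infty$. Fix a dense and codense set $R\subseteq\Q$. Let $T$ be the theory of $(V,+,0)$ with the relations $v(x)\leq v(y)$ and $v(x)\in R$.

Let $A$ be a finite subspace and let $x\notin A$ have the largest value in its coset $x+A$. Two non-zero vectors of equal value have a sum of larger value, so $v(x)\notin v(A)$. Hence $v(x+a)=\min\{v(x),v(a)\}$ for all $a\in A$. The isomorphism type over $A$ of the span of $A$ and $x$ is therefore determined by the position of $v(x)$ relative to $v(A)$, and by whether $v(x)\in R$. Each possibility is realized by some $e_q$. By back-and-forth, $T$ is $\aleph_0$-categorical and eliminates quantifiers.

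Now work in the monster model. Let $A$ be a finite subspace and $x\notin A$. If $v(y+x)>v(x+a)$ for all $a\in A$, then $v(y+a)=v(x+a)$ for all $a\in A$, and so $y\equiv_A x$. Thus an $A$-definable set contains a valuation ball around each of its points outside $A$. In particular, algebraic closure is linear span.

For $d\neq0$, put
\[O_{a,d}=\{a\}\cup\{x: v(x+a)>v(d)\text{ and }v(x+a)\in R\}.\]
This set is infinite and contains a valuation ball around each of its points other than $a$. Every valuation ball around $a$ contains some $O_{a,d}$. So these sets form a basis for a Hausdorff t-minimal topology, and translations are continuous for it. Near a generic point, a definable correspondence in one variable is a finite union of translations and constant maps. This gives $(C)_1$. In the proof of Theorem~\ref{main}, nothing more was used to obtain $(II)_1$ and $(I)_2$.

On the other hand, each $O_{0,d}$ contains distinct $x$ and $y$ with $v(x+y)\notin R$. It is enough to see this in $V$, where we take $x=e_q$ and $y=e_q+e_r$ with $v(d)<q<r$, $q\in R$ and $r\notin R$. Such a sum lies in no $O_{0,d'}$. So addition is discontinuous at $(0,0)$, and by translation it is discontinuous everywhere. Thus $(C)_2$ fails.

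Finally, suppose that $\{(x,y,z):x+y+z=0\}$ is a finite union of $A$-definable cells, and let $(a,b)$ be generic over $A$. The projection of a cell containing $(a,b,a+b)$ must be onto exactly two coordinates. That cell is then the graph of addition on an open set, which is impossible.
\end{proof}

The other two examples are trees. Let $\Q^*=\Q\setminus\{0\}$, and let $M_0$ be the set of non-empty finite sequences from $\Q^*$, ordered by
\[(q_0,\dots,q_m)\preceq(p_0,\dots,p_l)\iff m\leq l,\quad q_i=p_i\text{ for }i<m,\quad q_m\leq p_m.\]
Each set $\down x=\{y:y\preceq x\}$ is a dense chain with no least element, and any two points have a meet $x\wedge y$. The points strictly above $x=(q_0,\dots,q_m)$ form two \emph{cones}. One consists of the proper extensions of $x$, and the other of the sequences beginning with $(q_0,\dots,q_{m-1},q)$ for some $q>q_m$.

Let $\tau$ be the topology with basis $\{x:b\prec x\preceq a\}$, for $b\prec a$. On $M_0$ it is a disjoint sum of Sorgenfrey lines, one for each choice of all but the last coordinate. So it is Hausdorff and has no isolated points. Cones are open.

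We recall the standard description of types in a tree (compare \cite{S}). Let $F\subseteq M_0$ be finite, non-empty and closed under meets. For $y\in F$, let $I_y$ be the set of $x\prec y$ such that no $z\in F$ satisfies $x\preceq z\prec y$. As $y$ ranges over $F$, the following sets partition $M_0$:
\begin{itemize}
\item the point $y$;
\item the interval $I_y$;
\item the set of $x\notin I_y$ with $x\wedge y\in I_y$;
\item the union of the cones at $y$ that are disjoint from $F$.
\end{itemize}
The set containing $x$ determines the isomorphism type over $F$ of the meet-tree generated by $F$ and $x$. Only sets of the last kind can be empty, and this happens exactly when $F$ meets both cones at $y$. By back-and-forth, the non-empty sets listed are the orbits of the automorphisms of $(M_0,\preceq)$ over $F$, and there is a single orbit over $\emptyset$. All orbits other than the points of $F$ are open. Also, $\ell$ points generate at most $2\ell$ points under meets. It follows that the theory of $(M_0,\preceq)$ is $\aleph_0$-categorical, that $\tau$ is t-minimal in its models, and that $\acl(A)=\{x\wedge y:x,y\in A\}$.

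\begin{prop}\label{puretree}
In the theory of $(M_0,\preceq)$, the topology $\tau$ has cell decomposition. However, no definable t-minimal topology satisfies the hypothesis of Corollary~\ref{inp}. In particular, this theory is not visceral.
\end{prop}

\begin{proof}
An element of $\acl(Aa)$ is in $\acl(A)$, or equals $a$, or has the form $a\wedge e\neq a$ with $e\in A$. In the last case $x\mapsto x\wedge e$ is constant near $a$. So $(C)_1$ holds.

If $(a,b,c)$ were a triangle over $A$, then $c=a\wedge b\prec a$. Also $a$ would be the meet of two elements of $A\cup\{b,c\}$, and neither could be $c$. This gives $a\in\acl(Ab)$, which is false. So there are no triangles, and Theorem~\ref{main} applies.

Let $\sigma$ be a t-minimal topology defined over $A$. Choose $a$ so that no $e\in A$ satisfies $a\preceq e$, and choose $b_1,b_2$ in the two cones at $a$. Then $a\notin\acl(Ab_i)$ for $i=1,2$, so $\down a=\down b_1\cap\down b_2$ is a $\sigma$-neighborhood of $a$. If $a\in D\subseteq\down a$, then $a$ is the maximum of $D$. So $a$ does not have independent neighborhoods over $A$.
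\end{proof}

We now expand the tree. Let $L_j$ be the set of sequences $(q_0,\dots,q_j)$ of length $j+1$. Let $r_j$ be the map that changes the sign of the last coordinate on $L_j$ and is the identity elsewhere. Then $L_j$ is definable from $r_j$. Let $T^*$ be the theory of $(M_0,\preceq,r_0,r_1,\dots)$.

\begin{lem}\label{orbits}
For each $k$ there is a constant $K$ with the following property. If $Y\subseteq M_0$ has size $\ell$, then the automorphisms of $(M_0,\preceq,r_0,\dots,r_{k-1})$ that fix $Y$ pointwise have at most $K(\ell+1)$ orbits, and at most $K\ell$ points fail to be $\tau$-interior to their orbits.
\end{lem}

\begin{proof}
We use induction on $k$. The case $k=0$ was done above, so suppose that $K$ works for $k$. Identify $L_0$ with $\Q^*$, and for $q\in\Q^*$ let $M_q$ be the set of proper extensions of $(q)$. It is open, and $(M_q,\preceq,r_1,\dots,r_k)$ is isomorphic to $(M_0,\preceq,r_0,\dots,r_{k-1})$. We use two kinds of automorphisms of $(M_0,\preceq,r_0,\dots,r_k)$. The first applies an odd increasing bijection of $\Q^*$ to the first coordinate. The second is an automorphism of one $M_q$, extended by the identity.

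Let $P$ consist of the first coordinates of the points of $Y$ and their negatives, so that $|P|\leq2\ell$. The set $P\cup\{0\}$ cuts $\Q^*\setminus P$ into at most $2\ell+2$ open intervals $J$. The automorphisms of the first kind that fix $P$ pointwise also fix $Y$, and they act transitively on each $J$. So $J$ lies in one orbit. By the induction hypothesis with no parameters, $\bigcup_{q\in J}M_q$ meets at most $K$ orbits. All points of these sets are interior to their orbits.

For $q\in P$, let $\ell_q=|Y\cap M_q|$. Then $M_q$ meets at most $K(\ell_q+1)$ orbits and has at most $K\ell_q$ exceptional points. Only the points of $P$ remain. As $\sum_q\ell_q\leq\ell$, the constant $5K+4$ works for $k+1$.
\end{proof}

\begin{thm}\label{counter}
The theory $T^*$ is dp-minimal, and $\tau$ is a Hausdorff t-minimal topology on its models. For every definable t-minimal topology $\sigma$ on the monster model, whether preregular or not, the graph of some $r_j$ is not a finite union of $\sigma$-cells.
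\end{thm}

\begin{proof}
A formula $\varphi(x;y)$ mentions only finitely many of the $r_j$. So Lemma~\ref{orbits} bounds the number of non-interior points of $\varphi(M_0;b)$, independently of $b$. The bound holds in every model, and hence $\tau$ is t-minimal.

Suppose that $T^*$ is not dp-minimal. Then there are formulas $\varphi(x;y)$ and $\psi(x;z)$ with the following property. For every $N$ there are tuples $b_i,c_i$ from $M_0$, for $i<N$, such that for each $i,j<N$ some point satisfies $\varphi(x;b_i)$ and $\psi(x;c_j)$ and none of the other instances. This gives $N^2$ orbits over $O(N)$ parameters in a fixed finite language, contrary to Lemma~\ref{orbits}.

Now let $\sigma$ be a definable t-minimal topology, and suppose that the graph of each $r_j$ is a finite union of $\sigma$-cells. Let $A$ define $\sigma$ and all these cells. Say that a point $a$ is \emph{one-sided} if $\down a$ is a $\sigma$-neighborhood of $a$.

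We claim that if $a\in L_j\setminus\acl(A)$, then $a$ and $r_j(a)$ are not both one-sided. A cell containing $(a,r_j(a))$ is infinite and has empty interior, so its projection is onto one coordinate. As $r_j$ is an involution, it is $\sigma$-continuous at $a$ or at $r_j(a)$. By symmetry we may assume the former. If both points were one-sided, then
\[\{x\in L_j: x\preceq a\text{ and }r_j(x)\preceq r_j(a)\}\]
would be a $\sigma$-neighborhood of $a$. But $r_j$ reverses the order on $L_j$, so this set is $\{a\}$. This contradicts t-minimality and proves the claim.

Thus every infinite definable $r_j$-invariant subset of $L_j$ contains a point outside $\acl(A)$ that is not one-sided. Choose such a point $a_0$ in $L_0$. Given $a_j$, choose such a point $a_{j+1}$ in
\[\{x\in L_{j+1}:\down x\cap L_j=\down a_j\cap L_j\}.\]
In $M_0$ this formula defines the set of one-term extensions of a sequence, so in every model it defines an infinite $r_{j+1}$-invariant set. For the same reason, $\down a_N\cap L_j=\down a_j\cap L_j$ whenever $j\leq N$.

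Now $L_j$ is a $\sigma$-neighborhood of $a_j$, while $\down a_j$ is not. Hence none of the points $a_0,\dots,a_N$ of $\down a_N$ is $\sigma$-interior to it. By saturation, some set $\down t$ has infinitely many points outside its $\sigma$-interior. This contradicts the t-minimality of $\sigma$.
\end{proof}

\end{document}
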